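\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Modified Kawahara equation below $L^2$]{The periodic modified Kawahara equation in negative Sobolev spaces}
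\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwak proved that the modified Kawahara equation on $\T$ is globally well-posed in $L^2(\T)$. We prove that the renormalized equation, which is equivalent to it in $L^2(\T)$, is \emph{globally well-posed} in $H^s(\T)$ for $-\frac13\le s<0$, for data of any size and both signs of the nonlinearity. When the third-order dispersion is absent, the exponent $-\frac13$ is \emph{optimal}: for every $s<-\frac13$ the flow map has no continuous extension to any neighborhood of the origin in $H^s(\T)$. The first result rests on cancellations in the interactions of six and eight waves. The second comes from a chain of six-wave resonances that behaves like a chain of inverted pendulums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Equations of KdV type with fifth-order dispersion describe long capillary-gravity waves when the Bond number is near $\frac13$ \cite{Kawahara}. We study the one with cubic nonlinearity, the modified Kawahara equation
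\begin{equation}\label{mK}
\partial_tv-\partial_x^5v+\beta\partial_x^3v+\gamma\partial_xv-\tfrac\mu3\partial_x(v^3)=0,\qquad x\in\T=\R/2\pi\Z.
\end{equation}
Here $v$ is real, $\beta\ge0$, $\gamma\in\R$ and $\mu=\pm1$. Smooth data give global smooth solutions, and the mean square $\oint v^2=\frac1{2\pi}\int_\T v^2$ is conserved. Kwak \cite{Kwak} proved that \eqref{mK} is globally well-posed in $L^2(\T)$.

The translation $u(t,x)=v(t,x-\mu t\oint v^2)$ turns \eqref{mK} into the \emph{renormalized} equation
\begin{equation}\label{RK}
\partial_tu-\partial_x^5u+\beta\partial_x^3u+\gamma\partial_xu-\mu\Big(u^2-\oint u^2\Big)\partial_xu=0,\qquad u(0)=\phi .
\end{equation}
The two equations are equivalent in $L^2(\T)$. Below $L^2(\T)$ only \eqref{RK} can be well-posed, see Remark \ref{rem:orig}.

\subsection{Different phenomena: four waves vs.\ six waves}
The four-wave resonances of \eqref{RK} rotate the Fourier coefficient $u_n$ with angular velocity $-\mu n|u_n|^2$. To compare two solutions one must therefore control the variation of $n|u_n|^2$. After one integration by parts, the derivative of this quantity is a sextic expression, of apparent size $N^{-6s}$ at frequency $N$ for solutions in $H^s$. Six waves can resonate non-trivially, and for this reason the argument of \cite{Kwak} ends at $s=0$.

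We show that on the resonant set the sextic symbol is two orders smaller than its individual terms. The true size is thus $N^{-2-6s}$, which is bounded exactly when $s\ge-\frac13$.

\subsection{Main results}
The cube of a function in $H^s$, $s<0$, is not defined, so we use the following standard notion (cf.\ \cite{KT,OW}).

\begin{definition}
The equation \eqref{RK} is globally well-posed in $H^s(\T)$ if, for every $T>0$, the map $\phi\mapsto u$ extends from smooth data to a continuous map $H^s(\T)\to C([-T,T];H^s(\T))$.
\end{definition}

\begin{theorem}\label{thm:GWP}
Let $\beta\ge0$, $\gamma\in\R$, $\mu=\pm1$ and $-\frac13\le s<0$. Then \eqref{RK} is globally well-posed in $H^s(\T)$, and the extended map is bounded on bounded sets. Its trajectories solve \eqref{RK} in the sense of distributions, the nonlinearity being the limit of its values at the Fourier truncations $P_{\le K}u$ as $K\to\infty$.
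\end{theorem}

\begin{theorem}\label{thm:ill}
Let $\beta=0$, $\gamma\in\R$, $\mu=\pm1$ and $s<-\frac13$. There exist $\phi^*\in H^s(\T)$ of arbitrarily small norm and smooth data $\phi^{J,+},\phi^{J,-}$, both tending to $\phi^*$ in $H^s(\T)$ as $J\to\infty$, with the following property. For every $T>0$ there is $K$ such that the corresponding solutions of \eqref{RK} satisfy
\[
\liminf_{J\to\infty}\ \sup_{0\le t\le T}\|P_{\le K}(u^{J,+}-u^{J,-})(t)\|_{L^2}>0 .
\]
In particular, the flow map has no extension that is continuous at $\phi^*$, even with values in $C([0,T];\mathcal D'(\T))$.
\end{theorem}

\begin{remark}
Thus, for $\beta=0$ and $s<0$, \eqref{RK} is well-posed in $H^s(\T)$ if and only if $s\ge-\frac13$. In particular, well-posedness in the symplectic space $H^{-1/2}(\T)$, a possibility raised in \cite[Section 1.1]{Kwak}, fails for $\beta=0$. We do not prove optimality for a fixed $\beta>0$, since our resonant chain uses the homogeneity of $n^5$.
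\end{remark}

\begin{remark}\label{rem:orig}
Let $-\frac13\le s<0$, and let smooth data $\phi^j$ converge in $H^s$ to $\phi\notin L^2$. Then $\oint(\phi^j)^2\to\infty$. By Theorem \ref{thm:GWP} and the Riemann--Lebesgue lemma, the solutions of \eqref{mK} converge in $\mathcal D'(\R\times\T)$ to the constant $\oint\phi$. So the renormalization is necessary. This argument is that of \cite{Molinet,GO}.
\end{remark}

\subsection{About the proofs}
We work with smooth solutions only, and measure their time regularity by finite differences. The central step, Proposition \ref{prop:J}, adds a quartic and a sextic correction to $|u_n|^2$. The increment of the corrected quantity is one explicit resonant sextic term, plus an error that stays small slightly below $H^{-1/3}$. For $s\ge-\frac13$ we bound the explicit term by an $L^5$ estimate, whose logarithmic loss is absorbed by a time-dependent weight. For $s<-\frac13$ we evaluate it on lacunary data. This gives a chain of inverted pendulums along which a signal travels from arbitrarily high frequency to bounded frequency in a short time.

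\subsection{About the literature}
To our knowledge, \cite{Kwak} is the best earlier result for \eqref{mK} or \eqref{RK} on $\T$. For the real line see \cite{CLMW}. The smoothing of $n|u_n|^2$ was found by Takaoka and Tsutsumi \cite{TT} for the modified KdV equation, and was developed in \cite{NTT,MPV}. Related methods give well-posedness in negative Sobolev spaces for renormalized Schr\"odinger equations of higher order \cite{Kwak4,OW,BLLZ}. Correction terms of the kind we use go back to \cite{CKSTT1}.

Our cancellations reflect the closeness of \eqref{RK}, in a narrow frequency band, to the integrable cubic Schr\"odinger equation; compare \cite{ZS,Kodama}. The identity \eqref{Ros} is the one behind Rosales' series \cite{Rosales}.

We use the $L^6$ estimate of Bourgain and Demeter \cite{BD}. Lossless estimates below $L^6$ were recently obtained for the parabola in \cite{DFGGL}; see also \cite{Lossless}. We claim no novelty for the weaker Lemma \ref{lem:L5}, but prove it in the form we need. Its proof uses high-low orthogonality as in \cite{GMW}, blocks of equal mass like the rank blocks of \cite{CDW}, and a bilinear reduction like that of \cite{DFGGL}.

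Finally, resonant chains are familiar from \cite{CKSTT2}, and the idea that errors can reach large scales from arbitrarily small ones in finite time is due to Lorenz \cite{Lorenz}.

\subsection*{Organization of this paper}
Section \ref{sec:pre} contains the notation and basic estimates. Section \ref{sec:tri} proves time regularity and a priori bounds, Section \ref{sec:res} the cancellations, and Section \ref{sec:smooth} the smoothing effect. Theorems \ref{thm:GWP} and \ref{thm:ill} are proved in Sections \ref{sec:GWP} and \ref{sec:ill}. The appendices treat the $L^5$ estimate and the pendulum chain.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $f=\sum f_ne^{inx}$ and $\|f\|=\|f_n\|_{\ell^2}$. For dyadic $N$, $P_{\le N}$ is the projection to $|n|\le N$, $P_N=P_{\le N}-P_{\le N/2}$, and $P_1=P_{\le1}$. We fix an even smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. We set $\Delta_\tau F(t)=F(t+\tau)-F(t)$, and use $\Delta_\tau^kF(t)$ only when $[t,t+k\tau]$ lies in the time interval considered.

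Let $\delta=\frac1{200}$, let $\eta>0$ be sufficiently small, and put $\sigma=\frac13+\eta$. Constants may depend on $\beta$ and $\eta$. The notation $X\lea Y$ means $X\les M^{C\eta}Y$, where $M$ is the largest frequency in the statement and $C$ is absolute. It absorbs the logarithms that come from dyadic decompositions.

\subsection{Setting}
A translation reduces us to $\gamma=0$. Let $p(n)=n^5+\beta n^3$, and let $U(t)$ be the multiplier $e^{itp(n)}$. For a triple $A=(n_1,n_2,n_3)$ put $n_A=n_1+n_2+n_3$ and $u^A=u_{n_1}u_{n_2}u_{n_3}$. Then \eqref{RK} reads
\begin{equation}\label{eq}
\partial_tu_n=ip(n)u_n+\N_n,\qquad \N_n=\frac{i\mu n}3\sum_{n_A=n}w_Au^A,\qquad w_A=1-\#\{i<j:n_i+n_j=0\}.
\end{equation}
We also regard $\N$ as a symmetric trilinear operator.

A \emph{tuple} is a finite family of integers with sum zero. Its \emph{size}, \emph{spread} and \emph{phase} are
\[
M=\max|n_j|,\qquad K=1+\max|n_j|-\min|n_j|,\qquad \Om=\sum p(n_j).
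\]
A \emph{pair} consists of two entries with sum zero, and a tuple is \emph{paired} if it splits into pairs. A \emph{vertex} is a tuple with four entries. A triple $A$ is identified with the vertex $(A,-n_A)$. The weight $w_A$ is symmetric in these four entries, and
\begin{equation}\label{factor}
\Om_A=-\tfrac52\Pi_AQ_A,\qquad \Pi_A=(n_1+n_2)(n_2+n_3)(n_1+n_3),\qquad Q_A=n_1^2+n_2^2+n_3^2+n_A^2+\tfrac65\beta .
\end{equation}
A vertex is \emph{resonant} if $\Om=0$, that is, if it is paired. A resonant vertex has $w=0$ unless all its entries have the same modulus. The resonant part of $\N_n$ is $-i\mu n|u_n|^2u_n$.

For a non-resonant vertex let $\kappa\le l$ be the two smaller moduli of the factors of $\Pi_A$. The third is $\sim M$, and $K\les l$. Hence
\begin{equation}\label{vertex}
|\Om|\sim\kappa lM^3\ges\kappa\max(\kappa,K)M^3,\qquad M\kappa\les|\Om|^{2/5},\qquad M\kappa^{1/2}\les(M|\Om|)^{1/4}.
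\end{equation}
To \emph{glue} a vertex $B$ to a tuple means to replace an entry equal to $n_B$ by the triple $B$. Suppose that a tuple of size $M$ and spread $K$ arises from a non-resonant vertex by gluing at most two vertices with $w\neq0$. Passing through these vertices from the largest entry to the smallest, we meet a non-resonant one of size $\sim M$ and spread $\ges K$. So
\begin{equation}\label{glue}
\text{one of the vertices has }|\Om|\ges KM^3 .
\end{equation}

For a symbol $m$ on $d$-tuples we define
\[
[m]=\sup\Big\{\sum|m|\prod_{j=1}^d\langle n_j\rangle^{1/3}a_j(n_j):\ a_j\ge0,\ \|a_j\|\le1\Big\}.
\]

\subsection{Basic estimates}

\begin{lemma}\label{lem:tri}
Let $G_n=\sum_{n_A=n}|a_{n_1}b_{n_2}c_{n_3}|$, the sum being restricted to non-resonant vertices of size $\sim M$ with $|\Om|\les L$ and smallest factor at most $\kappa$. Then
\[
\|G\|\les\kappa\|a\|\|b\|\|c\|,\qquad \|G\|_{\ell^\infty}\les\kappa^{1/2}\|a\|\|b\|\|c\|,\qquad \|G\|_{\ell^\infty}\lea(L/M^3)^{1/2}\|a\|\|b\|\|c\|_{\ell^\infty}.
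\]
\end{lemma}

\begin{proof}
The terms with $|n_1+n_2|\le\kappa$ contribute at most $\|a\|\|b\|\sum_{|k|\le\kappa}|c_{n-k}|$, which gives the first two bounds. For fixed $n$ a vertex is determined by two factors of $\Pi_A$. So the sum has $\lea L/M^3$ terms, and Cauchy--Schwarz gives the third bound.
\end{proof}

We recall \cite[Theorem 2.2]{BD}. If the frequencies of an exponential sum are $K^{-1}$-separated points on a compact curve of positive curvature, then its $L^6$ average over a disc of radius $\ges K^2$ is $\les_\varepsilon K^\varepsilon$ times the $\ell^2$ norm of its coefficients. The constant is uniform for the curves $K^{-5}p(K\xi)$, $|\xi|\sim1$. Thus $U(t)P_Kf$ has $L^6$ average $\lea\|f\|$ over time intervals of length at least $K^{-3}$. For shorter intervals we enlarge the interval or use Bernstein's inequality. For $L\ge1$ this gives
\begin{equation}\label{L6}
\Big(L\int_{|t|\le1/L}\|U(t)P_Kf\|_{L^6}^6\,dt\Big)^{1/6}\lea\min\big(K^{1/3},1+(L/K^3)^{1/6}\big)\|f\| .
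\end{equation}

\begin{lemma}[$L^6$ estimate]\label{lem:L6}
On sextuples with $\langle n_j\rangle\sim K_j$ we have, uniformly in $\la\in\R$,
\[
[\one_{|\Om-\la|\le L}]\lea\prod_jW_j,\qquad W_j=K_j^{1/3}\ \text{ if }K_j^3\ges L,\qquad W_j=L^{2/15}\ \text{ otherwise}.
\]
For sextuples of size $\sim M$ and $L\ges M^3$ we have $[\one_{|\Om|\les L}]\lea LM^{-11/15}$. This improves to $LM^{-1}$ if all entries have modulus $\sim M$.
\end{lemma}

\begin{proof}
Majorize the indicator by a multiple of $L\int(1-L|t|)_+e^{it(\Om-\la)}dt$, and use H\"older's inequality and \eqref{L6}. Note that $\min(K^{2/3},(L/K)^{1/6})\le L^{2/15}$. For the last two claims, cut the range of $\Om$ into intervals of length $M^3$ and observe that at least two entries have modulus $\sim M$.
\end{proof}

The next lemma is proved in Appendix \ref{app:L5}.

\begin{lemma}[$L^5$ estimate]\label{lem:L5}
Let $L\ge1$, and let $a_j\ge0$ be supported in $|n|\sim K_j$, where $L^{1/3}\ll K_j\les M$. Then, uniformly in $n$ and $\la$,
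\[
\sum_{\substack{n_1+\dots+n_5=n\\|p(n_1)+\dots+p(n_5)-\la|\le L}}\ \prod_{j=1}^5a_j(n_j)\les\log M\prod_{j=1}^5\|a_j\|.
\]
\end{lemma}

\begin{lemma}\label{lem:osc}
Let $F=(F_\nu)$ be a continuous $\ell^1$-valued function on an interval $I$, and let $L\le|\Om_\nu|\le2L$. Then for $k\ge1$
\[
\sum_\nu\Big|\int_Ie^{it\Om_\nu}F_\nu\,dt\Big|\les_kL^{-1}\sup_I\|F\|_{\ell^1}+\int_I\|\Delta_{1/L}^kF\|_{\ell^1}dt .
\]
\end{lemma}

\begin{proof}
Up to integrals over intervals of length $k/L$ at the ends of $I$, $\int e^{it\Om_\nu}\Delta^k_{1/L}F_\nu$ equals $(e^{-i\Om_\nu/L}-1)^k\int_Ie^{it\Om_\nu}F_\nu$. Moreover $|e^{-i\Om_\nu/L}-1|\sim1$.
\end{proof}

\section{Trilinear estimates}\label{sec:tri}

\subsection{Time regularity}
Let $N_0$ be a sufficiently large dyadic number and $T\le1$. The following notion covers both solutions and differences of solutions.

\begin{definition}
A finite family of smooth real functions on $[0,T]\times\T$ is \emph{admissible} if, for each member $f$, the function $U(t)\partial_t(U(-t)f)$ is a sum of at most three terms $\N(f^1,f^2,f^3)$ with $f^j$ in the family, and
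\[
\|P_{\le M}f(t)\|\le M^\sigma\qquad(M\ge N_0,\ 0\le t\le T).
\]
\end{definition}

If $u$ and $\tilde u$ are distinct admissible solutions, then $\{u,\tilde u,(u-\tilde u)/\dd\}$ is admissible, where
\begin{equation}\label{d}
\dd=\sup_{0\le t\le T}\sup_MM^{-\sigma}\|P_{\le M}(u-\tilde u)(t)\|.
\end{equation}

\begin{lemma}\label{lem:mod}
Let $f$ belong to an admissible family, $y=U(-t)f$ and $M\ge N_0$. The following hold with constants independent of $N_0$.
\begin{enumerate}
\item[(a)] $\|\Delta_\tau P_{\le M}y\|\les M\tau^{3/5-2\eta}$ for $\tau\le M^{-5/2}$.
\item[(b)] Any set of vertices of size $\sim K\gg M$ contributes $\lea M(K^{-3}+\tau K^{-1/3})$ to $\|\Delta_\tau P_{\le M}y\|$.
\item[(c)] $\int\|\Delta_\tau P_{\le M}y\|\,dt\lea\tau M(M_\tau+N_0^{3/2})$, where $M_\tau=\max(M,\tau^{-1/4})$ counts as a frequency.
\item[(d)] $\|\Delta_\tau^kP_My\|\lea M^{1/3}(M^{-7k/30}+M^{-4/3})$ for $\tau\les M^{-1.9}$ and $0\le k\le6$.
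\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C_*$ be the best constant for the whole family; it is finite by smoothness. Let $L\ge M^{5/2}$. By Lemma \ref{lem:tri}, the vertices of size $\sim K$ with $0<|\Om|\les L$ contribute
\[
\les\min(K,M)\,\kappa\max(K,M)^{3\sigma}=MK\kappa\max(K,M)^{3\eta}
\]
to $\|P_{\le M}\N\|$. By \eqref{vertex} we have $K\les M+L^{1/4}$, and the sum over $K$ is $\les ML^{2/5+2\eta}$. The resonant part obeys the same bound. We integrate the part with $|\Om|\le1/\tau$ directly, and apply Lemma \ref{lem:osc} with $k=1$ and duality to the rest. This gives
\begin{align*}
\|\Delta_\tau P_{\le M}y\|&\les M\tau^{\frac35-2\eta}+\sum_{L\ges1/\tau}ML^{\frac25+2\eta}\Big(L^{-1}+\tau C_*(M+L^{\frac14})^{\frac23}L^{-\frac35+2\eta}\Big)\\
&\les M\tau^{\frac35-2\eta}+C_*\tau M^{\frac53}.
\end{align*}
Hence $C_*\les1+C_*N_0^{-1/3}$, which proves (a).

(b) By the same argument and (a), the vertices of size $\sim K\ges M$ with $|\Om|\sim L$ contribute
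\begin{equation}\label{block}
\lea MK\kappa\,(L^{-1}+\tau K^{2/3}L^{-3/5}),
\end{equation}
for any $\tau$. If $K\gg M$, there is no resonant contribution, $\kappa\les L/K^4$ and $L\les K^5$. This gives (b).

(c) On intervals of length $M^{-5/2}$ we freeze $P_My$, or $P_{\le N_0}y$ if $M=N_0$. By (a) and Bernstein's inequality the error is $O(1)$ in $L^6_x$. The factor in \eqref{L6} is always $\les L^{1/15}$, and it is $O(1)$ when $K^3\ge L$. Therefore
\[
\|P_{\le M}f\|_{L^6([0,T]\times\T)}\lea M^{1/3}+N_0^{1/2}.
\]
We use this bound for the part of $\N$ whose inputs have frequency at most $CM_\tau$, and (b) for the rest.

(d) For $K\sim M$ we have $L\ges M^3$ and $\kappa\les(L/M^3)^{1/2}$, so \eqref{block} is $\lea M^{-1}+\tau M^{13/15}$. Together with (b), this shows that the non-resonant vertices contribute $\lea M^{-1}$ to $\Delta_\tau P_My$, and hence to $\Delta^k_\tau P_My$. The resonant part of $\partial_ty_n$ is a combination of products $ny^1_ny^2_{-n}y^3_n$. By induction on $k$ and the Leibniz rule for differences, it contributes
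\[
\lea\tau M^2(M^{-7(k-1)/30}+M^{-4/3}).
\]
Finally, $\tau M^{5/3}\les M^{-7/30}$.
\end{proof}

\subsection{A priori bound}

\begin{proposition}\label{prop:ap}
Let $\phi$ be smooth, with $\|P_{\le M}\phi\|\le\frac14M^\sigma$ for $M\ge N_0$. Then the solution $u$ is admissible on $[0,1]$, and
\begin{equation}\label{ap}
\|P_{\le N}u(t)\|^2\le\|P_{\le2N}\phi\|^2+CN^{3/5}\qquad(N\ge N_0,\ 0\le t\le1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u$ is admissible on $[0,T]$. The derivative of $\sum\chi(n/N)|u_n|^2$ is a quartic form whose symbol is a multiple of $\sum_jn_j\chi(n_j/N)$. This symbol vanishes unless the vertex is non-resonant, has size $M\ges N$, and has an entry of modulus at most $2N$. It is a second difference of $x\chi(x/N)$ with steps $\kappa$ and $l$, so it is $\les\min(\kappa l/N,\kappa)\les|\Om|M^{-4}$.

By the second bound of Lemma \ref{lem:tri}, the part with $|\Om|\sim L\les M^5$ has norm $\les LM^{-4}(NM)^{1/2}$ on $(\ell^2)^4$. By Lemmas \ref{lem:osc} and \ref{lem:mod}(c), its time integral is
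\[
\lea M^{-4}(NM)^{1/2}\cdot M\cdot M(M^{5/4}+N^{3/2}).
\]
The sum over $M\ges N$ is $\lea N^{1/2}$. This proves \eqref{ap} on $[0,T]$, with $C$ independent of $N_0$. The right side of \eqref{ap} is at most $\frac12N^{2\sigma}$, so a continuity argument gives $T=1$.
\end{proof}

The hypothesis holds on any ball of $H^{-1/3}$ once $N_0$ is large. Since $\|u\|_{H^{-1/3}}^2\sim\sum_NN^{-2/3}\|P_{\le N}u\|^2$, smooth solutions are bounded in $H^{-1/3}$ on every bounded time interval, in terms of $\|\phi\|_{H^{-1/3}}$.

\subsection{Non-resonance estimate}
From now on constants may depend on $N_0$.

\begin{lemma}\label{lem:NR}
Let $m$ be supported on tuples of size $\sim M$ with $|\Om|\sim L\ges1$, and let $f^1,\dots,f^d$ belong to an admissible family. Then for $t\le T$
\begin{equation}\label{NR}
\Big|\int_0^t\sum m\prod_jf^j_{n_j}\,dt'\Big|\lea[m]\,\frac{M^{2/3}\max(M,L^{1/4})}L .
\end{equation}
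If all entries have modulus $\sim M$ and $L\ges M^{1.9}$, the left side is also $\lea[m]M^{-4/3}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:osc} to $m\prod y^j_{n_j}$ and use the Leibniz rule. For the first claim take $k=1$ and use Lemma \ref{lem:mod}(c). For the second take $k=6$ and use Lemma \ref{lem:mod}(d).
\end{proof}

\section{Resonant interactions}\label{sec:res}

\subsection{An algebraic identity}
Fix $0<c_1\ll c_0\ll1$. All tuples in this section have large size. A tuple is \emph{narrow} if $K\le c_0M$; half of its entries are then positive. For any tuple put $\omega=\sum n_j|n_j|\in\Z$.

A triple in a narrow tuple is \emph{mixed} if it contains both signs. Other triples have $|\Om_A|\sim M^5$. Write a mixed triple with alternating signs and put $\theta_A=(n_1+n_2)(n_2+n_3)$. By \eqref{factor},
\begin{equation}\label{NLS}
\Om_A=10M^3\omega_A\big(1+O(K/M)\big),\qquad \frac{n_A}{\Om_A}=-\frac{1+O(K/M)}{20M^2\theta_A}\quad\text{if }\theta_A\ne0.
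\end{equation}

More generally, let $W=(n_1,\dots,n_{2r+1})$ be a word with alternating signs, taken from a narrow tuple without pairs. Put
\[
d_i=n_i+n_{i+1},\qquad\Gamma_W=\prod_{i=1}^{2r}d_i^{-1},\qquad\theta_W=\sum_{i<j,\ i\text{ odd},\ j\text{ even}}d_id_j .
\]
By induction on $r$, the tuple $(W,-\sum n_j)$ has $\omega=-2\sgn(n_1)\theta_W$. Cutting $W$ after the positions $i$ and $j$ gives
\begin{equation}\label{Ros}
\theta_W\Gamma_W=\sum_{W=W_1W_2W_3}\Gamma_{W_1}\Gamma_{W_2}\Gamma_{W_3},
\end{equation}
where the three subwords have odd length.

\subsection{Six waves}
For a sextuple $(n_0,\dots,n_5)$, with triples indexed by subsets of $\{0,\dots,5\}$, define
\[
S=\sum_{A\ni0,\ \Om_A\ne0}w_{A^c}\frac{n_A}{\Om_A},\qquad L_*=\min\{|\Om_A|:\Om_A\Om_{A^c}\ne0\}.
\]
Note that $\Om_A+\Om_{A^c}=\Om$.

\begin{lemma}\label{lem:six0}
If the sextuple is narrow, has no pair and $|\Om|\le L_*$, then
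\[
|S|+\Big|\sum_{B\not\ni0}\frac{n_B}{\Om_B}\Big|\les M^{-3}+M|\Om|L_*^{-2}.
\]
\end{lemma}

\begin{proof}
Here $|\Om_A|\sim|\Om_{A^c}|$, so \eqref{glue} and \eqref{NLS} give
\begin{equation}\label{omega}
L_*\ges KM^3,\qquad|\Om-10M^3\omega|\les KL_*/M .
\end{equation}
The two sums in the statement add up to $O(M|\Om|L_*^{-2})$. By \eqref{NLS}, the second equals $-(20M^2)^{-1}\sum\theta_B^{-1}+O(M^{-3})$, with $B$ mixed. Each such $B$ occurs consecutively in four alternating arrangements $W$ of $n_1,\dots,n_5$. So \eqref{Ros} gives
\[
4\Big|\sum_B\theta_B^{-1}\Big|=\Big|\sum_W\frac{\theta_W}{d_1d_2\cdot d_3d_4}\Big|\les|\omega|M^6L_*^{-2}.
\]
We conclude by \eqref{omega}.
\end{proof}

\begin{lemma}\label{lem:six}
Suppose that the sextuple is not paired and $|\Om|\le c_1M^3$.
\begin{enumerate}
\item[(a)] If it is narrow, then it has no pair and $|S|+M|\Om|L_*^{-2}\les M^{-3}$.
\item[(b)] If it is narrow and $|\Om|\les M^{1.9}$, then $\omega\ne0$, $L_*\ges M^{7/2}$ and $|S|\les M^{-4}$.
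\item[(c)] If it is not narrow, then $L_*\ges M^4$ and $|S|\les M^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $L_*$ in (c) follows from \eqref{glue}.

\smallskip
\textbf{Step 1} (sextuples with a pair). If there is a pair $(m,-m)$, the other entries form a non-resonant vertex with phase $\Om$. This vertex has size $\ll M$, so $|m|=M$ and we are in case (c). Only the triples $A=(\pm m,n_i,n_j)$ with $n_i,n_j$ in the small vertex contribute to $S$. With $a=n_i+n_j\neq0$ and $D_{ij}=p(n_i)+p(n_j)-ap'(m)$, we have
\[
|D_{ij}|\sim|a|M^4,\qquad\Om_A=D_{ij}+O(a^2M^3),\qquad n_A/\Om_A=\pm m/D_{ij}+O(M^{-4}).
\]
If $n_0$ lies in the small vertex, the two signs cancel. If $n_0=\pm m$, complementary couples satisfy $D_{ij}+D_{kl}=\Om$, and their terms cancel up to $O(|\Om|M^{-7})$. So $|S|\les M^{-4}$. From now on there is no pair.

\smallskip
\textbf{Step 2} (narrow sextuples). We have $|\Om|\le L_*$, so \eqref{omega} holds. If $\omega=0$, it gives $M|\Om|L_*^{-2}\les K/L_*\les M^{-3}$. If $\omega\ne0$, it gives $L_*\ges M^3\max(K,M/K)\ge M^{7/2}$. Thus Lemma \ref{lem:six0} proves (a).

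Put $E=-\frac13\sum n_j^3$, so that $E=\Pi_A+\Pi_{A^c}$ for every $A$. Write the entries as $c+x_i$ and $-(c+y_i)$, $1\le i\le3$, with $\sum x_i=\sum y_i=0$. Then $\omega=\sum(x_i^2-y_i^2)$. Let $D=\sum(x_i^3-y_i^3)$. Since $\sum x_i^4=\frac12(\sum x_i^2)^2$ and $\sum x_i^5=\frac56\sum x_i^2\sum x_i^3$, we get
\[
-3E=3c\omega+D,\qquad\Om=10c^3\omega(1+O(c_0^2))+10c^2D(1+O(c_0^2)).
\]
If $\omega=0$, then $D$ is an integer. It is not zero, because the sextuple is not paired, and so $|\Om|\ges M^2$. In case (b) we therefore have $\omega\ne0$, $D=-c\omega(1+O(c_0^2))$ and $|E|\ges M$.

\smallskip
\textbf{Step 3} (a formula for $S$). By \eqref{factor},
\begin{equation}\label{EQ}
EQ_{A^c}=\Pi_A(Q_{A^c}-Q_A)-\tfrac25\Om .
\end{equation}
Order the entries as $m_1,\dots,m_6$ by decreasing modulus, and let $A_0=(m_1,m_2,m_3)$. In case (c) we have $|\Pi_{A_0}|\ges M^2$ and $Q_{A_0}-Q_{A_0^c}\ge m_1^2-m_6^2\ges M^2$. Hence $|E|Q_B\ges|E|Q_{A_0^c}\ges M^4$ for every triple $B$.

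Thus $E\ne0$ in both cases. Multiplying \eqref{EQ} by $n_A/(E\Om_AQ_{A^c})$ and summing over $A\ni0$, we obtain
\begin{equation}\label{SG}
S=-\frac{2G}{5E}-\frac{2\Om}{5E}\sum_{A\ni0}\frac{n_A}{\Om_AQ_{A^c}},\qquad G=\sum_{\text{all }A}\frac{n_A}{Q_A}.
\end{equation}
In case (c) the second term of $S$ is $O(M^{-4})$. In case (b), mixed triples have $Q_A=4M^2(1+O(K/M))$. By \eqref{omega} the sum over $A\ni0$ is then $S/(4M^2)+O(M^{-5})$, while $|\Om/E|\les M^{0.9}$. In both cases it remains to prove that
\begin{equation}\label{G}
|G|\les|E|M^{-4}.
\end{equation}

\smallskip
\textbf{Step 4} (proof of \eqref{G}). Give $\beta$ degree two, so that $G$ is homogeneous of degree $-1$. Suppose first that $|m_4|\ge c_0M$. Then every $Q_A\sim M^2$. The polynomial $G\prod_AQ_A$ is symmetric and odd. On $\sum n_j=0$ it therefore lies in the ideal generated by $\sum n_j^3=-3E$ and $\sum n_j^5=\Om+3\beta E$. Counting degrees gives
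\[
|G|\les|E|M^{-4}+|\Om|M^{-6}\les|E|M^{-4}.
\]

Now let $k=|m_4|<c_0M$, $a=m_1+m_2$ and $\Pi=\Pi_{A_0^c}$. The other two factors of $\Pi_{A_0}$ have modulus $\sim M$. Hence
\[
|a|M^4\sim|\Om_{A_0}|\sim|\Om_{A_0^c}|\sim|\Pi|k^2\les k^5 .
\]
It follows that $|a|\ll k$, $|m_3|\sim k$ and $|\Pi_{A_0}|\ll|\Pi|$. So $|E|\sim|\Pi|\sim|a|M^4k^{-2}$.

With $q=\sum_{j\ge3}m_j^2+\frac65\beta$, the four triples inside $(m_3,\dots,m_6)$ contribute to $G$ the amount
\[
-\sum_{j\ge3}\frac{m_j+a}{q+2am_j+a^2}=O(|a|k^{-2}),
\]
because $\sum_{j\ge3}m_j=-a$. Let $G'$ be the sum of the other sixteen terms. Their denominators are $\sim M^2$. The function $G'$ is odd, and invariant under permutations that preserve $\{m_1,m_2\}$. So it vanishes when $a=0$ and a factor of $\Pi$ is zero. Its numerator thus lies in the ideal generated by $a$ and $\Pi$, and $|G'|\les|a|M^{-2}+|\Pi|M^{-4}$. This proves \eqref{G}.
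\end{proof}

\subsection{Eight waves}
Let $\mathcal O_N$ be the set of octuples that are not paired and satisfy $|n_j|=N+O(N^{0.9})$ and $|\Om|\le N^{1.9}$. A \emph{tree} is an unordered couple $\{A,B\}$ of disjoint non-resonant triples. If $n_i,n_j$ are the remaining entries, its middle vertex is $C=(n_A,n_B,n_i,n_j)$. Then $\Om=\Om_A+\Om_B+\Om_C$. Put
\[
t_{AB}=w_C\frac{n_An_B}{\Om_A\Om_B}.
\]

\begin{lemma}\label{lem:eight}
On $\mathcal O_N$, the part of $t_{AB}$ where $|\Om_A|\sim aN^3$ and $|\Om_B|\sim bN^3$ satisfies
\begin{equation}\label{tree}
[t_{AB}]\lea N^{-4/3}a^{-1/2}b^{-1}.
\end{equation}
The sum over all trees satisfies $[\sum t_{AB}]\lea N^{-4/3-3/4}$.
\end{lemma}

\begin{proof}
We first show that on $\mathcal O_N$, for $a\ges1$,
\begin{equation}\label{count}
[\one_{|\Om_A|\les aN^3}]\lea N^{8/3}a^{1/2}.
\end{equation}
Cut the range of $\Om_A$ into $O(a)$ intervals of length $N^3$. For non-negative unit vectors $a_j$, let $F_k(m)$ be the sum of $\prod_{j\in A}a_j(n_j)$ over the triples with $n_A=m$ and $\Om_A$ in the $k$-th interval. Lemma \ref{lem:L6} gives $\sum_k\|F_k\|^2\lea1$. It also bounds the contribution of the $k$-th interval by $\lea N^{8/3}\|F_k\|$. Cauchy--Schwarz gives \eqref{count}, and hence \eqref{tree}.

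Label each tree so that $a\le b$. By \eqref{glue}, $b\ges K$ whenever $w_C\ne0$.

\smallskip
\textbf{Case I} ($\omega=0$). There is no pair, since removing one would contradict Lemma \ref{lem:six}(b). By \eqref{NLS} and \eqref{tree}, the sum equals $(20M^2)^{-2}\sum w_C(\theta_A\theta_B)^{-1}$, taken over the trees with $A,B$ mixed, plus a symbol of norm $\lea N^{-7/3}$. We claim that
\[
\sum w_C(\theta_A\theta_B)^{-1}=0 .
\]

Arrange the entries on a circle with alternating signs, and apply \eqref{Ros} to seven consecutive entries. The left side is zero, because $\omega=0$. A subword of length five has the same $\theta$ as the complementary triple, and we expand it by \eqref{Ros} again. We find that $(\theta_A\theta_B)^{-1}$ sums to zero over the twelve couples of disjoint consecutive triples. Each tree with $A,B$ mixed appears in eight circular arrangements, two choices being made at each vertex. Hence $\sum(\theta_A\theta_B)^{-1}=0$.

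Next, $1-w_C$ counts the splittings of the octuple into two vertices $V=A\cup\{n_i\}$ and $V^c=B\cup\{n_j\}$. For a fixed splitting $\theta_A^{-1}=2\sgn(n_i)/\omega_V$, and this sums to zero over $n_i\in V$. The claim follows.

\smallskip
\textbf{Case II} ($\omega\ne0$). Every tree has $b\ges N/K$. This is clear if one of its triples is not mixed. Otherwise it follows by adding the first formula of \eqref{NLS} over the three vertices. Call $A$ \emph{small} if
\[
0<|\Om_A|\le cN^3\min(N/K,N^{1/2}),
\]
where $c$ is so small that $|\Om_A|\ll|\Om_B|$ in every tree containing $A$. A tree with $w_C\ne0$ and no small triple has $a^{1/2}b\ges N^{3/4}$, and we use \eqref{tree}.

Let $A$ be small. The sextuple $(n_A,A^c)$ has phase $\Om'=\Om-\Om_A$, and $|\Om'|\sim|\Om_A|$. It has no pair, for otherwise $A^c$ would contain a triple $B$ with $\Om_B=\Om'$. So every triple $B\subset A^c$ gives a tree with $w_C=1$, and this sextuple has $L_*\ges N^3\max(K,N/K)\ge N^{7/2}$ and $|\Om'|\le L_*$. Lemma \ref{lem:six0} yields
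\[
\Big|\sum_Bt_{AB}\Big|\les\frac N{|\Om_A|}\big(N^{-3}+N^{-6}|\Om_A|\big)\les N^{-5}.
\]
We conclude by \eqref{count} with $a=N^{1/2}$.
\end{proof}

\section{Smoothing effect}\label{sec:smooth}

\subsection{Modified actions}
Fix $n$ with $N=|n|>N_0$, and put
\[
b_n=-\frac{\mu n}3\sum_{n_A=n,\ \Om_A\ne0}\frac{u^A}{\Om_A},\qquad R_n=\frac{in}{30}\sum_{n_0=-n}S\,u_{n_1}\cdots u_{n_5}.
\]
By \eqref{eq}, $(\partial_t-ip(n))(u_n+b_n)=-i\mu n|u_n|^2u_n+R_n$. Hence
\begin{equation}\label{sextic}
\frac d{dt}\big(|u_n|^2+2\re\bar u_nb_n\big)=2\re\big(\bar u_nR_n+\overline{\N_n}\,b_n\big)=\frac i{180}\sum_{\text{sextuples}}\ \sum_{\Om_A\ne0}w_Bn_B\frac{g_A}{\Om_A}\prod_ju_{n_j}.
\end{equation}
Here $B=A^c$, and $g_A$ is the sum, over the four entries of the vertex $A$, of the odd function $g(m)=m\one_{|m|=N}$.

Let $h(x)=\chi(x/N^{3.9})/x$, with $h(0)=0$. Define the real quantities
\begin{gather*}
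e_n=-\frac1{180}\sum_{|\Om|>c_1M^3}\ \sum_Aw_Bn_Bg_Ah(\Om_A)h(\Om)\prod_ju_{n_j},\qquad J_n=|u_n|^2+2\re\bar u_nb_n+e_n,\\
\PP_n=2\re\Big(\frac{in}{30}\sideset{}{^*}\sum_{n_0=-n}S\,u_{n_0}\cdots u_{n_5}\Big).
\end{gather*}
The star restricts the sum to sextuples without pairs such that $|\Om|\le M^{1.9}$ and $\min|n_j|\ge M^{0.9}$. By Lemmas \ref{lem:six} and \ref{lem:L5}, the associated multilinear form satisfies
\begin{equation}\label{P}
|n\PP_n(f^0,\dots,f^5)|\les N^{-1/3}|f^0_n|\sum_{M\ges N}\frac{N^2}{M^2}\log M\prod_{j=1}^5\max_{K\le M}K^{-1/3}\|P_Kf^j\| .
\end{equation}
For two solutions $u,\tilde u$ we write $F^\sharp=F(u)-F(\tilde u)$, and define $\dd$ by \eqref{d}.

\begin{proposition}\label{prop:J}
For an admissible solution and $0\le t\le T$,
\begin{equation}\label{J}
|b_n|\lea N^{-1},\qquad|e_n|\lea N^{-2},\qquad\Big|J_n(t)-J_n(0)-\int_0^t\PP_n\,dt'\Big|\les N^{-1-\delta}.
\end{equation}
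For two admissible solutions, the same bounds hold for $b_n^\sharp,e_n^\sharp,J_n^\sharp,\PP_n^\sharp$ with an extra factor $\dd$.
\end{proposition}

\begin{proof}
All estimates below are multilinear, so the second claim follows with the first. By Lemma \ref{lem:tri} and \eqref{vertex}, the vertices of size $\sim M$ with $|\Om|\sim L$ contribute to $b_n$ the amount
\begin{equation}\label{b}
\lea N(ML)^{1/4}L^{-1}\les NM^{-2}.
\end{equation}
By \eqref{vertex}, all entries occurring in $e_n$ have modulus $N+O(N^{0.9})$. The symbol of $e_n$ is $O(N^{-1}|\Om|^{-1})$, so by Lemma \ref{lem:L6} its norm is $\lea N^{-2}$. This proves the first two bounds.

The derivative of $e_n$ along the linear flow cancels the part of \eqref{sextic} with the cutoff
\[
\one_{|\Om|>c_1M^3}\,\chi(\Om_A/N^{3.9})\chi(\Om/N^{3.9}).
\]
We call that part the \emph{core}. Cases I--III treat the other sextic terms of size $\sim M\ges N$. Cases IV and V treat the octic terms in $\frac d{dt}e_n$.

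When $|\Om|\le c_1M^3$ we use the middle expression in \eqref{sextic}. The resonant part of $\N_n$ does not occur in this range. The non-resonant part of $\N_n$ contributes
\begin{equation}\label{internal}
\frac{in^2}9\sum_{n_A=n_{A'}=n}\Big(\frac1{\Om_A}-\frac1{\Om_{A'}}\Big)u^A\overline{u^{A'}} .
\end{equation}
So the symbol is $\les N(|S|+M|\Om|L_*^{-2})$.

\smallskip
\textbf{Case I} ($|\Om|\le M^{1.9}$). Paired sextuples contribute zero to \eqref{internal}. They contribute $i\nu_nu_n$ to $R_n$, where
\begin{equation}\label{nu}
\nu_n=\sum_{m,m'}c_{nmm'}|u_m|^2|u_{m'}|^2,\qquad c_{nmm'}\in\R,\qquad|c_{nmm'}|\les N\max(N,|m|,|m'|)^{-2}.
\end{equation}
The bound holds because a non-resonant triple takes one entry from each pair. Since $\nu_n$ is real, this term drops out.

For the other sextuples we use Lemmas \ref{lem:six} and \ref{lem:L6}. The norm of \eqref{internal} is $\lea M^{2+1.9-7+2}=M^{-1.1}$. The part of $\bar u_nR_n$ with $\min|n_j|<M^{0.9}$, which includes the sextuples with a pair, has norm $\lea M^{-3+5/3+0.3}=M^{-1-1/30}$. What remains is $\PP_n$.

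\smallskip
\textbf{Case II} ($M^{1.9}<|\Om|\le c_1M^3$). Let $|\Om|\sim L$. On narrow sextuples the symbol is $O(M^{-2})$, so its norm is $\lea1$. The second bound of Lemma \ref{lem:NR} gives $M^{-4/3}$. On the other sextuples the symbol is $O(M^{-3})$, and \eqref{NR} gives
\[
M^{-3}\cdot M^{2/3}(M^{1/3}+L^{2/15})^4\cdot M^{5/3}L^{-1}\les M^{-1.2}.
\]

\smallskip
\textbf{Case III} ($|\Om|>c_1M^3$, outside the core). Let $|\Om|\sim L$ and $|\Om_A|\sim L_A$. Then $\max(L,L_A)\ges M^{3.9}$; for $M\gg N$ this follows from \eqref{glue}.

Suppose that $L\le L_A$. The symbol is $O(M^2/L_A)$, and $L_A\ges M^4$ unless the sextuple is narrow. Lemma \ref{lem:L6} and \eqref{NR} give $M^{8/3-3.9}$ for narrow sextuples and $M^{-16/15}$ for the others.

Suppose that $L>L_A$. Then $|\Om_B|\les L$. By Lemma \ref{lem:tri} and \eqref{vertex}, the weighted sum over $B$ is $\lea(ML)^{1/4}$, uniformly in $n_B$. Let $M_A\ges N$ be the size of the vertex $A$. If $\pm n$ is an entry of the triple $A$, the third bound of Lemma \ref{lem:tri} estimates the remaining weighted sum by
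\[
NM_AL_A^{-1}\cdot(L_A/M_A^3)^{1/2}M_A\les1 .
\]
If instead $n_B=\pm n$, the second bound estimates it by $N^2L_A^{-1}(M_AL_A)^{1/4}\les1$. So \eqref{NR} gives
\begin{equation}\label{far}
(ML)^{1/4}M^{2/3}\max(M,L^{1/4})L^{-1}\les M^{-1-1/120}\qquad(L\ges M^{3.9}).
\end{equation}

\smallskip
\textbf{Case IV} (octic terms with $|\Om|\sim L>N^{1.9}$). These arise by gluing a vertex $B$ to a sextuple of $e_n$. Let its smallest factor be at most $\kappa$, with $\kappa=1$ if $B$ is resonant. By Lemma \ref{lem:tri}, the norm of the octic symbol is
\[
\lea N^{-2}\cdot N^{-1/3}\cdot N\kappa M=N^{-4/3}\kappa M .
\]
If $|\Om_B|\les N^{3.9}$, all entries have modulus $\sim N$ and $\kappa\les N^{0.45}$. The second bound of Lemma \ref{lem:NR} then gives $N^{-1.2}$. Otherwise $L\sim|\Om_B|\ges M^{3.9}$, and \eqref{NR} with $\kappa\les M$ gives $N^{-4/3}M^{-7/30}$.

\smallskip
\textbf{Case V} (octic terms with $|\Om|\le N^{1.9}$). All entries have modulus $N+O(N^{0.9})$. The lower cutoff on the phase in $e_n$ now says exactly that the last glued vertex $B$ is non-resonant. The vertex carrying $g$ is either the middle vertex $C$ or the other end $A$. So the symmetrized symbol is a constant times
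\begin{equation}\label{octic}
\sum_{(A,B):\ \Om_B\ne0}n_An_B\,h(\Om-\Om_B)\big(w_Ag_Ch(\Om_C)-w_Cg_Ah(\Om_A)\big),
\end{equation}
summed over ordered couples of disjoint triples. It is symmetric and odd, so it vanishes on paired octuples. We may therefore work on $\mathcal O_N$.

If $A$ is resonant, the term vanishes unless $A$ is a permutation of $(m,m,-m)$. The sextuple $(m,A^c)$ is then not paired, and Lemma \ref{lem:six}(b) gives $|\Om-\Om_B|=|\Om_C|\ges N^{7/2}$. The term is $O(N^{-4})$, and by Lemma \ref{lem:L6} its norm is $\lea N^{-4/3}$.

Now let $\{A,B\}$ be a tree, and add the two orders. We have $w_A=1$ and $g_C=w_Cg_C$, since $g_C=0$ when $C$ is resonant. We replace $h(\Om-\Om_B)$ by $-h(\Om_B)$, and likewise for $A$. This costs $O(N^{-0.1}|t_{AB}|)$, because $|h'(x)|\les x^{-2}$, and $|\Om_B\Om_C|\ges N^3|\Om_A|$ when $\Om_C\ne0$. The result is
\[
w_Cn_An_B\Big((g_A+g_B)h(\Om_A)h(\Om_B)-g_Ch(\Om_C)\big(h(\Om_A)+h(\Om_B)\big)\Big).
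\]
It is always $O(N|t_{AB}|)$, since $|h(x)+h(y)|\les|x+y|/|xy|$. If $|\Om_A|,|\Om_B|\le\frac14N^{3.9}$, all cutoffs equal one, and it is $(g_A+g_B+g_C+O(N^{-0.1}))t_{AB}$. The number $g_A+g_B+g_C=\sum_jg(n_j)$ is $O(N)$ and does not depend on the tree. By Lemma \ref{lem:eight}, the norm of \eqref{octic} is therefore
\[
\lea N^{-1/3}\big(N^{-3/4}+N^{-0.9}+N^{-1.1}\big)\les N^{-1-1/12}.
\]

Summing over $M\ges N$ completes the proof, since $\delta<\frac1{120}$ and $\eta$ is small.
\end{proof}

By \eqref{P}, $|\PP_n|\lea N^{-1}$. Also $\sum_{|n|\sim N}|u_nb_n|\lea N^{-1/6}$. Summing \eqref{J} over $n$, and treating $|n|\le N_0$ trivially, we obtain
\begin{equation}\label{l1}
\sum_{|n|\le M}\Big||u_n(t)|^2-|u_n(0)|^2\Big|\lea1,\qquad\sum_{|n|\le M}\Big|\big(|u_n(t)|^2-|u_n(0)|^2\big)^\sharp\Big|\lea\dd .
\end{equation}

\subsection{Difference of two solutions}

\begin{proposition}\label{prop:diff}
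Let $u,\tilde u$ be admissible solutions, $f=u-\tilde u$, and let $N>N_0$ be dyadic. Then
\[
\|P_Nf(t)\|^2\les\|P_Nf(0)\|^2+N^{1/2}\dd^2+\int_0^t\max_{N/2<|n|\le N}\big(|nJ_n^\sharp|+|\nu_n^\sharp|\big)\|P_N\tilde u\|\|P_Nf\|\,dt' .
\]
\end{proposition}

\begin{proof}
We sum over $N/2<|n|\le N$ the identity
\[
\frac d{dt}\big(|f_n|^2+2\re\bar f_nb_n^\sharp\big)=2\re\Big(-i\mu n(|u_n|^2)^\sharp\tilde u_n\bar f_n+\bar f_nR_n^\sharp+\overline{\N_n^\sharp}\,b_n^\sharp\Big).
\]
The correction on the left sums to $\lea N^{-1/6}\dd^2$.

The last two terms on the right have the same symbols as \eqref{sextic}. Paired sextuples give $2\re(i\nu_n^\sharp\tilde u_n\bar f_n)$. By Cases I--III above and \eqref{P}, the other terms outside the core have time integral $\lea N^{-1}\dd^2$ for each $n$. The core, summed over $n$, has symbol $O(N^{-1})$ and phase $|\Om|\les N^{3.9}$. By Lemma \ref{lem:L6} and \eqref{NR} it contributes $\lea N^{-1/3}\dd^2$.

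In the first term on the right we write $|u_n|^2=J_n-e_n-2\re\bar u_nb_n$. The part with $J_n^\sharp$ appears in the statement. The part with $e_n^\sharp$ sums to $\lea N^{-1/3}\dd^2$. The last part is a sextic form whose phase is that of the vertex in $b_n$, hence $\ges M^3$. By \eqref{b} its norm is $\lea N^3M^{-2}$. So \eqref{NR} gives $N^3M^{-10/3}\dd^2$, which is acceptable after summation over $M\ges N$.
\end{proof}

\section{Global well-posedness: Proof of Theorem \ref{thm:GWP}}\label{sec:GWP}

Let $-\frac13\le s<0$ and take $\eta\ll|s|$. By the symmetry $(t,x)\mapsto(-t,-x)$ we consider only $t\ge0$. Let $\phi^j$ be smooth and Cauchy in $H^s$. By Proposition \ref{prop:ap}, the solutions $u^j$ are bounded in $C([0,1];H^{-1/3})$ and admissible with a common $N_0$. For a small $T\le1$ and $t\le T$ put
\[
x_N(t)=\limsup_{j,k\to\infty}\ \sup_{[0,t]}N^{-1/3}\|P_N(u^j-u^k)\|,\qquad X_M=\max_{N\le M}x_N .
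\]
Let $\dd_\infty$ be the upper limit of the distance \eqref{d} between $u^j$ and $u^k$. The uniform $H^{-1/3}$ bound gives $\dd_\infty\les\sup_NN^{-\eta}x_N(T)$.

Let $|n|\sim N$ and $|n|>N_0$. Proposition \ref{prop:J}, applied on arbitrarily short intervals, shows that $J_n^\sharp(0)\to0$. Hence \eqref{P}, \eqref{J} and Fatou's lemma give
\[
\limsup_{j,k}\ \sup_{[0,t]}|nJ_n^\sharp|\les N^{-\delta}\dd_\infty+\sum_{M\ges N}\frac{N^2}{M^2}\log M\int_0^tX_M\,dt' .
\]
By \eqref{nu},
\[
|\nu_n^\sharp|\les\sum_{M\ges N}NM^{-4/3}\sum_{|m|\le M}\big|(|u_m|^2)^\sharp\big| .
\]
The terms of this series are $O(NM^{-2/3})$ uniformly in $j,k$. So \eqref{l1} gives $\limsup\sup_{[0,T]}|\nu_n^\sharp|\les N^{-1/4}\dd_\infty$. Proposition \ref{prop:diff} now yields
\begin{equation}\label{loop}
x_N(t)\les N^{-\delta}\dd_\infty+\sum_{M\ges N}\frac{N^2}{M^2}\log M\int_0^tX_M\,dt'\qquad(N>N_0).
\end{equation}
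For any $N_1\ge N_0$ and $N\le N_1$, Lemma \ref{lem:mod}(a) gives $x_N(t)\le C(N_1)T^{1/2}\dd_\infty$.

Let $\la T\le\eta$ and
\[
Y=\sup_N\sup_{t\le T}(2N)^{-\la t}x_N(t)<\infty .
\]
Then $\dd_\infty\les Y$ and $\log M\int_0^tX_M\le\la^{-1}(2M)^{\la t}Y$. Using \eqref{loop} for $N>N_1$, we find
\[
Y\le C\big(N_1^{-\delta}+\la^{-1}+C(N_1)T^{1/2}\big)Y .
\]
We choose $N_1$ and $\la$ large and then $T$ small, and conclude that $Y=0$. So every Fourier coefficient of $u^j$ converges uniformly on $[0,T]$.

By \eqref{l1},
\[
\|P_Nu^j(t)\|^2\le\|P_N\phi^j\|^2+CN^{C\eta}.
\]
Thus the $u^j$ are bounded in $H^s$ with uniformly small tails, and they converge in $C([0,T];H^s)$. The time $T$ depends only on $\eta$ and the $H^{-1/3}$ bound, so the argument can be repeated to cover any bounded interval. The flow map therefore sends Cauchy sequences to Cauchy sequences. Hence it extends continuously to $H^s$, and the extension is bounded on bounded sets.

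Finally, for fixed $n$, Lemma \ref{lem:mod}(b) gives
\[
e^{-itp(n)}u_n(t)=\phi_n+\int_0^te^{-it'p(n)}\N_n(P_{\le K}u)\,dt'+O\big(\langle n\rangle K^{-1/4}\big)\qquad(K\gg\langle n\rangle).
\]
For the remaining $n$ the same error is trivially $O(\langle n\rangle^CK^{-1/4})$. These bounds are uniform for $u=u^j$ on bounded time intervals, so they pass to the limit. Letting $K\to\infty$ proves the last assertion. \qed

\section{Ill-posedness: Proof of Theorem \ref{thm:ill}}\label{sec:ill}

\subsection{The initial data}
Now $p(n)=n^5$. The sextuple
\[
\mathbf a=(24,28,67,-3,-54,-62)
\]
has no pair, and its phase is zero: $24^5+28^5+67^5=3^5+54^5+62^5=1375298099$ (see \cite{LPS}). So $n_A/\Om_A=n_{A^c}/\Om_{A^c}$, and $S(\mathbf a)$ does not depend on the order of the entries. Also $S(\pm8^j\mathbf a)=8^{-4j}S(\mathbf a)$.

We have $S(\mathbf a)\ne0$. Indeed, for the ten triples containing $67$, the values of $Q_A$ are
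\[
20010,\ 12818,\ 9350,\ 9750,\ 13746,\ 9870,\ 10206,\ 7514,\ 8346,\ 13650 .
\]
The prime $107$ divides only $8346$, which belongs to $A=(67,-3,-62)$ with $n_A=2$. It divides no $\Pi_A$. So exactly one term of $S(\mathbf a)$ has $107$ in its denominator.

The sextuples $8^j\mathbf a$ and $8^{j+1}\mathbf a$ share the mode $24\cdot8^j=3\cdot8^{j+1}$. We choose amplitudes that detune all other resonances. Take a transcendental $\rho>8^{5/3}$ such that
\[
\rho<8^{5/3+\eta},\qquad\rho<8^{1-2s},\qquad q:=(\rho^3/8^5)^{1/2}\le1.001 .
\]
Let $r_3=1$ and $r_{28},r_{54},r_{67}\in(1,2)$ be linearly independent over $\mathbb Q(\rho)$, and put $r_{62}=\rho-1+r_{28}+r_{67}-r_{54}$. Define
\[
\varpi(\pm8^jm)=\pm\rho^jr_m,\qquad m\in\{3,28,54,62,67\},\quad j\ge0 .
\]
Then $\varpi$ sums to zero over each $8^j\mathbf a$.

\begin{lemma}\label{lem:detune}
Suppose that six numbers $n_i$ in the domain of $\varpi$ contain no pair and are not a permutation of any $\pm8^j\mathbf a$. Then $|\sum\varpi(n_i)|\ges\min|n_i|^{5/3}$.
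\end{lemma}

\begin{proof}
The sum is $\sum_mr_mF_m(\rho)$, where the $F_m$ are integer polynomials whose coefficients have total absolute sum six. It vanishes only if
\[
F_{54}=-F_{28}=-F_{67}=F_{62},\qquad F_3=(1-\rho)F_{62}.
\]
This forces $F_{62}=\mp\rho^j$, which is the excluded case.

We divide by the lowest power of $\rho$ that occurs. It remains to show that the non-zero sums of at most $k$ numbers $\pm\rho^jr_m$, $j\ge0$, are bounded away from zero. We use induction on $k$, and may assume that the lowest exponent is $0$. Sums with bounded gaps between consecutive exponents are finite in number. If there is a large gap, the part above it is either zero or, by induction, much larger than the part below it. In both cases the claim follows.
\end{proof}

Let $j_0$ be large and $J>j_0$. Call the entries of $\pm8^j\mathbf a$, $j_0\le j\le J$, \emph{excited}. We consider real data with $n|\phi_n|^2=\varpi(n)$ for excited $n$ and $\phi_n=0$ otherwise. For excited $n$ we have $|n|^{1/3}\les|\phi_n|\les|n|^{1/3+\eta/2}$. So Proposition \ref{prop:ap} applies with a fixed $N_0$. All bounds below are uniform in $j_0$, $J$, the initial phases and $t\in[0,1]$.

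\subsection{Reduction to a pendulum chain}
We write $N=|n|$.

\smallskip
\textbf{Step 1} (the other modes). Let $n$ not be excited, $N>N_0$ and $V=\sup_t|u_n|$. By \eqref{P} and \eqref{J},
\[
NV^2\les N^{-\delta}+N^{C\eta}(V+N^{-1}).
\]
So $V\les N^{-(1+\delta)/2}$. The non-excited part of $P_Ku$ thus has norm $\les K^{-\delta/2}$ for every $K$.

\smallskip
\textbf{Step 2} (moduli and phases). Let $n$ be excited. We divide the non-resonant triples with $n_A=n$ into two kinds. Those with $|\Om_A|\le N^{3.9}$ have spread $\les N^{0.9}$. Two of their entries are close to $n$ and different from $n$, hence not excited. Those of the second kind have $|\Om_A|\ges M^{3.9}$. By \eqref{b} and Step 1, $|b_n|\lea N^{-5/3}$. Hence \eqref{J} gives
\begin{equation}\label{moduli}
n|u_n(t)|^2=\varpi(n)+\int_0^tn\PP_n\,dt'+O(N^{-\delta})=\varpi(n)+O(N^{C\eta}).
\end{equation}

In particular $|u_n|\ges N^{1/3}$, and $u_n$ has a continuous argument $\varphi_n=-\varphi_{-n}$. We claim that
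\begin{equation}\label{phases}
\varphi_n(t)=\varphi_n(0)+tp(n)-\mu\int_0^tn|u_n|^2dt'+O(N^{-\delta/3}).
\end{equation}
The error is the imaginary part of $\frac{i\mu n}3\int_0^t\sum_{\Om_A\ne0}e^{it'\Om_A}y^A/y_n\,dt'$, where $y=U(-t)u$. Since $|\Delta_\tau(1/y_n)|\les N^{-2/3}|\Delta_\tau y_n|$, the proof of \eqref{NR} applies. It bounds the part with $|\Om_A|\sim L$ by
\[
\lea N^{2/3}(ML)^{1/4}M^{2/3}\max(M,L^{1/4})L^{-1}.
\]
For the second kind of triple this is $\les N^{2/3}M^{-1}$, by \eqref{far}. For the first kind it is $\les N^{1/3}$. But in that case every term of the Leibniz rule contains a non-excited factor on which no difference falls. This gains $N^{-1/3-\delta/2}$, and \eqref{phases} follows.

\smallskip
\textbf{Step 3} (the resonant term). By Lemma \ref{lem:L5} and Step 1, the terms of $n\PP_n$ with a non-excited entry sum to $\lea N^{-1/3}$. There are $\lea1$ remaining sextuples of size $\sim M$, and each gives a term $\lea1$. The phase of such a sextuple is divisible by a power of $8$ that is $\ges M^{4.5}$, so it is zero. By \eqref{moduli} and \eqref{phases}, its monomial is a constant times
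\[
\exp\Big(-i\mu t\sum\varpi(n_i)+i\psi(t)\Big)\big(1+O(M^{-0.3\delta})\big),\qquad|\psi'|\lea1 .
\]
By Lemma \ref{lem:detune} and an integration by parts, only the permutations of $\pm8^j\mathbf a$ matter. Put
\[
\theta_j=\sum_{n\in8^j\mathbf a}\varphi_n,\qquad z_j(t)=8^{1-4j}S(\mathbf a)\prod_{n\in8^j\mathbf a}|\phi_n|\int_0^t\sin\theta_j\,dt',
\]
and $z_j=0$ for $j\notin[j_0,J]$. Counting the $5!$ orderings, we obtain
\[
n|u_n|^2=\varpi(n)+n^2\sum_j\big(\one_{n\in8^j\mathbf a}-\one_{-n\in8^j\mathbf a}\big)z_j+O(N^{-\delta/4}).
\]
The squares of the entries of $\mathbf a$ add up to $12618=9\cdot1402$. So \eqref{phases} gives $\theta_j=\Theta_j+O(8^{-j\delta/4})$, where
\[
\Theta_j(t)=\theta_j(0)-\mu\,64^j\int_0^t(12618z_j-576z_{j+1}-9z_{j-1})\,dt' .
\]

Write $\Theta_j=\theta_*+(-1)^j\vt_j$, where $\theta_*\in\{0,\pi\}$ is such that $-\mu S(\mathbf a)\cos\theta_*>0$. The product of the $|\phi_n|$ in $z_j$ is a constant times $(\rho/8)^{3j}$. Hence, with $\alpha=\frac1{1402}$ and $\la_j=\la_0q^j$ for a fixed $\la_0>0$,
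\begin{equation}\label{chain}
\vt_j''=\la_j^2\big(\sin\vt_j+\alpha q^2\sin\vt_{j+1}+64\alpha q^{-2}\sin\vt_{j-1}+\epsilon_j(t)\big),\qquad\vt_j'(0)=0,\qquad j_0\le j\le J .
\end{equation}
Here $\vt_{j_0-1}=\vt_{J+1}=0$ and $|\epsilon_j|\les8^{-j\delta/4}$.

\subsection{Completion of the proof}
The following lemma is proved in Appendix \ref{app:chain}. Put $\zeta=\frac32\alpha$ and $B=54q/(q-1)$.

\begin{lemma}\label{lem:chain}
There is $\epsilon=\epsilon(q)\in(0,\zeta/10)$ with the following property. Let $j_0\le j_1<J$ and $T>B/\la_{j_1}$. Suppose that \eqref{chain} holds on $[0,T]$ with $|\epsilon_j|\le\epsilon$, $\vt_J(0)=\zeta$, and $\vt_j(0)=0$ for $j<J$. Then $\max_{k\le j_1}\vt_k$ reaches $\zeta$ before time $T$. Until then, $\vt_k\ge-\epsilon$ for all $k\le j_1$.
\end{lemma}

Fix $j_0$ so large that $|\epsilon_j|\le\epsilon$ and $|\theta_j-\Theta_j|\le\epsilon$. We define $\phi^{J,\pm}$ by taking all initial phases to be zero except at the modes $\pm67\cdot8^j$. There we choose them so that $\vt_j(0)=0$ for $j<J$ and $\vt_J(0)=\pm\zeta$. Since $\rho<8^{1-2s}$, both sequences converge in $H^s$ to the same $\phi^*$, and $\|\phi^*\|_{H^s}\to0$ as $j_0\to\infty$.

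Given $T\le1$, choose $j_1\ge j_0$ with $B/\la_{j_1}<T$. For $J>j_1$ we apply Lemma \ref{lem:chain} to $\vt^+$ and to $-\vt^-$. At the earlier of the two resulting times, some $k\le j_1$ satisfies $\zeta-\epsilon\le\vt_k^+-\vt_k^-\le2\zeta$. The arguments of the two products $\prod_{n\in8^k\mathbf a}u_n^{J,\pm}$ then differ by a number in $[\zeta/2,3\zeta]$. By \eqref{moduli}, the moduli of the factors are bounded above and below independently of $J$. Hence, for $K\ge67\cdot8^{j_1}$, the norm $\|P_{\le K}(u^{J,+}-u^{J,-})\|$ at that time is bounded below independently of $J$. \qed

\appendix

\section{$L^5$-Strichartz estimate}\label{app:L5}

\begin{proof}[Proof of Lemma \ref{lem:L5}]
Let $K^3\gg L$. For $a$ supported in $[K,1.01K]$ put
\[
Ea(x,t)=\sum a_ne^{i(nx+\lfloor p(n)/L\rfloor t)},\qquad(x,t)\in\T^2 .
\]
The sequence $\lfloor p(n)/L\rfloor$ is strictly convex on this interval. Let $\KK\ge1$ be the best constant in $\|Ea\|_{L^5}^2\le\KK\|a\|^2$, for the normalized measure. Up to reflections and a finite partition of the supports, the sum in the lemma is bounded by $O(1)$ Fourier coefficients of $\prod_jEa_j$. So it suffices to prove that $\KK\les(\log\log K)^{81}$.

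Let $q=\frac52$ in this appendix. The \emph{mass} of a set is the sum of $|a_n|^2$ over it.

\smallskip
\textbf{Step 1} (orthogonality). Let $h_1,\dots,h_r$ have spectra in parallelograms or double sectors with bounded overlap. Projections to half-planes are uniformly bounded on $L^{q'}(\T^2)$ for each $1<q'<\infty$, by M.~Riesz's theorem. Interpolating between $L^2$ and a large $q'$ gives
\begin{equation}\label{orth}
\Big\|\sum h_i\Big\|_q\les_\varepsilon r^{1/5+\varepsilon}\Big(\sum\|h_i\|_q^q\Big)^{1/q}.
\end{equation}
Consider $O(r)$ disjoint intervals, each of mass $O(1/r)$, and let $f_i$ be the corresponding parts of $Ea$. By convexity, the non-zero frequencies of the functions $|f_i|^2$ lie in disjoint double sectors. So
\begin{equation}\label{square}
\Big\|\sum|f_i|^2\Big\|_q\les1+r^{-2/5+\varepsilon}\KK .
\end{equation}
Let $F=(\sum|f_i|^q)^{1/q}$. H\"older's inequality gives $F^2\le(\sum|f_i|^2)^{2/3}(\sum|f_i|^5)^{2/15}$. Hence, for small $\varepsilon$,
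\begin{equation}\label{Psi}
r^{2/5+2\varepsilon}\|F\|_5^2\les\Psi(r):=r^{1/4}\KK^{1/3}+r^{-1/20}\KK .
\end{equation}

\smallskip
\textbf{Step 2} (bilinear estimate). Let $a,b$ be unit vectors supported in two intervals of length $d$ at distance $d/2$. We claim that
\begin{equation}\label{bil}
\|Ea\,Eb\|_q\les\mathcal B:=\KK^{79/80}\log(2\KK)\log\log K .
\end{equation}
Let $r=\KK^{1/2}$ and $\delta_k=2^{-2^k}$. Divide both intervals into cells of level $k$, of length $\delta_kd$. Let $k_*\les\log\log K$ be the first level with $\delta_kd\le1$. Call a cell \emph{heavy} if its mass exceeds $1/r$ or its level is $0$. Let $a^{\ge k}$ be the restriction of $a$ to the heavy cells of level $k$, and $a^k=a^{\ge k}-a^{\ge k+1}$. Then
\[
Ea\,Eb=\sum_{k<k_*}\big(Ea^k\,Eb^{\ge k}+Ea^{\ge k+1}Eb^k\big)+Ea^{\ge k_*}Eb^{\ge k_*}.
\]
The last term is $O(r)$ pointwise.

We treat $Ea^k\,Eb^{\ge k}$; the other product is handled in the same way. Cover the support of $a^k$ by $O(r)$ disjoint intervals on which $a^k$ has mass $O(1/r)$, each a union of cells of level $k+1$ inside one cell of level $k$. Sort the heavy cells of level $k$ of $b$ by mass into $O(\log2r)$ groups. Each group consists of $O(r')$ cells of mass $O(1/r')$, for some $1\le r'\les r$.

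All these intervals have length between $\delta_k^2d$ and $\delta_kd$. After parabolic rescaling, the map $(n,n')\mapsto(n+n',(p(n)+p(n'))/L)$ is bi-Lipschitz with bounded second derivatives. The rounding errors become $O(d^{-2})=O(\delta_k^2)$. So the image of each product of two intervals lies in a parallelogram contained in its $O(\delta_k^2)$-neighborhood, and these parallelograms have bounded overlap. By \eqref{orth}, H\"older's inequality and \eqref{Psi}, each group contributes $\les(\Psi(r)\Psi(r'))^{1/2}\les\KK^{79/80}$. This proves \eqref{bil}.

\smallskip
\textbf{Step 3} (linear estimate). Let $\|a\|=1$, and now let $r$ be a large constant. Divide the support into $O(r)$ intervals, each of which is a single point or has mass at most $1/r$. Single points give constant $|f_i|^2$, so \eqref{square} gives $\|\sum|f_i|^2\|_q\le C+\frac12\KK$.

For $i\ne j$ choose a half-integer $n_*$ between the two intervals. Write $f_i\bar f_j=\sum_dH_d$ with $d$ dyadic, where $H_d$ collects the terms with $d/2<\max(|n-n_*|,|n'-n_*|)\le d$. Each $H_d$ is a sum of two separated products. By \eqref{bil}, $\|H_d\|_q^2$ is $\les\mathcal B^2$ times the mass of $\{d/2<|n-n_*|\le d\}$. The spatial frequencies of $H_d$ have modulus $\sim d$, so the Littlewood--Paley inequality gives $\|f_i\bar f_j\|_q\les\mathcal B$. Thus $\KK\les1+\mathcal B$, and the desired bound on $\KK$ follows.
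\end{proof}

\section{The pendulum chain: Proof of Lemma \ref{lem:chain}}\label{app:chain}

Let $j(t)$ be the smallest index $k$ such that $\vt_k$ has reached $\zeta$ by time $t$. \emph{Stage} $j$ is the time interval on which $j(t)=j$. If it is not empty, let $t_j$ be its left endpoint. As long as $j(t)>j_1$, we make the bootstrap assumptions
\[
\la_{j(t)}t\le2B,\qquad\zeta\le\vt_{j(t)}(t)\le3,\qquad\vt_k(t)\ge-\epsilon\quad(k<j(t)).
\]
For $k<j(t)$, the three sines in the $k$-th equation are at least $-\epsilon$ on $[0,t]$. Hence
\begin{equation}\label{lower}
\vt_k(t)\ge\alpha\la_{k+1}^2\int_0^t(t-t')(\sin\vt_{k+1})_+\,dt'-\tfrac32\epsilon(\la_kt)^2 .
\end{equation}
The last term is at most $6B^2\epsilon$ in modulus.

\smallskip
\textbf{Step 1} (duration of a stage). We have $\alpha q^2+64\alpha\zeta+\epsilon\le0.72\sin\zeta$ for small $\epsilon$. Before $t_j$ we therefore have $-\epsilon\le\vt_j\le\zeta$ and $\vt_j''\le1.72\,\zeta\la_j^2$. This gives $0\le\vt_j'(t_j)\le2\zeta\la_j$. During stage $j$,
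\[
0<\vt_j''\le1.72\,\la_j^2\sin\vt_j ,
\]
so $\vt_j$ increases. Put
\[
Z=\la_j^2\int_{t_j}^t(t-t')\sin\vt_j\,dt'\ge\tfrac12\la_j^2(t-t_j)^2\sin\zeta .
\]
Since $\vt_{j-1}<\zeta=\frac32\alpha$, \eqref{lower} gives $Z\le1.51$ for small $\epsilon$. It follows that
\[
\la_j(t-t_j)\le54,\qquad\vt_j\le\zeta+108\zeta+1.72\cdot1.51<2.8 .
\]
Summing the durations of the stages gives $\la_{j(t)}t\le B$. This improves the first two assumptions.

\smallskip
\textbf{Step 2} (the lower bound). Let $k<j(t)$. If $\la_kt\le\frac12$, then \eqref{lower} gives $\vt_k(t)\ge-\frac38\epsilon$.

Suppose that $\la_kt>\frac12$, and fix $m=m(q)$ with $Bq^{-m}\le\frac14$. The stages above $k+m$ last at most $1/(4\la_k)$ in total. So some stage $l\in(k,k+m]$ contains an interval $[t_*,t_*+(4m\la_k)^{-1}]\subset[0,t]$. On this interval $\sin\vt_l\ge\sin\zeta$. Applying \eqref{lower} successively, we get there
\[
\vt_{l-i}(t')\ge c\,(\la_k(t'-t_*))^{2i}-C\epsilon,\qquad1\le i\le l-k,
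\]
where $c,C>0$ depend only on $q$. One more use of \eqref{lower}, for the index $k$ at time $t$, gives $\vt_k(t)\ge c'-C'\epsilon$ with $c',C'>0$ depending only on $q$. This is positive if $\epsilon$ is small, which improves the third assumption.

The assumptions therefore hold until $j(t)\le j_1$, and this happens by time $B/\la_{j_1}$. \qed

\end{document}
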